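\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Layering Fields and Imaginary Gaussian\\ Multiplicative Chaos: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Camia, Gandolfi, Peccati and Reddy showed that the layering fields of the Brownian loop soup converge, at high intensity, to a tilted imaginary Gaussian multiplicative chaos. We give a short proof that uses neither Wiener--It\^o expansions nor conformal maps. The Poisson and Gaussian fields have the same two-point function, so one second moment estimate approximates all of them by step functions, and the theorem reduces to the central limit theorem for a finite vector. The argument treats the massless, massive and disk models together. It also extends the range of the theorem from $\xi^2<5$ to the whole $L^2$ range $\xi^2<10$, and the Sobolev exponent from $\alpha>3/2$ to $\alpha>1$.
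\end{abstract}

\section{Introduction}

\subsection{Background and motivations}

The Brownian loop soup \cite{LW} is a Poisson process of planar loops whose intensity is a multiple $\lambda$ of the Brownian loop measure. Give the loops independent fair signs, and let $N(z)$ be the sum of the signs of those that surround $z$. Small loops make this sum diverge, but a renormalized version of $e^{i\beta N}$ exists as a random generalized function, called a \emph{layering field}. The model was introduced in \cite{FK} with disks in place of loops, and in \cite{CGK} with Brownian loops.

Camia, Gandolfi, Peccati and Reddy \cite[Theorem 1.1]{CGPR} proved that this field converges to a tilted imaginary Gaussian multiplicative chaos (GMC) when $\lambda\to\infty$ and $\lambda\beta^2\to\xi^2<5$. They expand the Poisson field and its Gaussian counterpart in Wiener--It\^o chaos, compare the kernels order by order, and bound the tails of the two series. Further arguments give tightness and carry the result from the unit disk to other domains.

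These steps can be avoided. The two-point function of the Poisson field with a cutoff depends on $(\lambda,\beta)$ only through $\kappa=\lambda(1-\cos\beta)$, and that of the Gaussian field is \emph{the same function} at $\kappa=\xi^2/2$. The cutoff can therefore be removed uniformly in $\lambda$ and $\beta$. So it is enough to take the high intensity limit at a fixed cutoff, where it is the ordinary central limit theorem.

\subsection{Main results}

Let $D\subsetneq\C$ be a simply connected domain, that is, a domain conformally equivalent to the unit disk, and put $d_z=\dist(z,\partial D)$. Let $\mu=\mu^*$ be the Brownian loop measure ($*=loop$), the massive Brownian loop measure ($*=m$) or the disk measure ($*=disk$); the definitions are recalled in Section~\ref{s:measures}. Set
\[
\mu^\circ=\mu^{loop},\ \ \eta=\tfrac15\quad\text{if }*=loop,m;
\qquad
\mu^\circ=\mu^{disk},\ \ \eta=\pi\quad\text{if }*=disk.
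\]
The measure $\hat\mu$ defined by $\mu+\hat\mu=\mu^\circ$ in Section~\ref{s:measures} vanishes unless $*=m$.

The \emph{hull} $\bar\gamma$ of a loop $\gamma$ is the complement of the unbounded component of $\C\setminus\gamma$. For a loop in $D$, the relation $z\in\bar\gamma$ says that $\gamma$ disconnects $z$ from $\partial D$. For $z,w\in D$ and $\delta\ge0$, let
\begin{gather*}
A_\delta(z)=\{\gamma\subset D:\ z\in\bar\gamma,\ \diam\gamma\ge\delta\},\\
K_\delta(z,w)=\mu\big(A_\delta(z)\cap A_\delta(w)\big),\qquad K=K_0,
\end{gather*}
and
\begin{equation}\label{e:Theta}
\Theta(z)=\eta\log d_z+\mu^\circ\big(A_{d_z}(z)\big)-\hat\mu\big(A_0(z)\big).
\end{equation}
These are the functions $K^*_D$ and $\Theta^*_D$ of \cite{CGPR}.

Take a Poisson process of intensity $\lambda\mu$ with independent fair signs, and for $\delta>0$ let $N_\delta(z)$ be the sum of the signs of its loops in $A_\delta(z)$. Take also a centered Gaussian family $G(A)$, indexed by the sets of finite $\mu$-measure, with covariance $\mu(A\cap B)$, and let $G_\delta(z)=G(A_\delta(z))$. The renormalized Poisson and Gaussian fields with cutoff $\delta$ are
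\begin{align}
V_\delta(z)&=\delta^{-2\Delta_{\lambda,\beta}}\,e^{i\beta N_\delta(z)},
&\Delta_{\lambda,\beta}&=\tfrac{\eta}{2}\lambda(1-\cos\beta),\label{e:V}\\
W_\delta(z)&=\delta^{-2\Delta_\xi}\,e^{i\xi G_\delta(z)},
&\Delta_\xi&=\tfrac{\eta}{4}\xi^2.\label{e:W}
\end{align}

Let $X$ be a centered generalized Gaussian field whose covariance kernel is
\begin{equation}\label{e:g}
K(z,w)=\eta\log^+\frac1{|z-w|}+g(z,w),\qquad g\text{ continuous on }D\times D.
\end{equation}
As in \cite{CGPR}, an \emph{imaginary GMC} with parameter $\xi$ and kernel $K$ is a limit in probability, in a Sobolev space of negative index, of $\exp(i\xi X_\delta+\frac{\xi^2}2\langle X_\delta^2\rangle)$, where the $X_\delta$ are Gaussian fields converging to $X$. If $D$ is unbounded, we ask for this on every bounded open subset.

\begin{theorem}[Convergence to a tilted imaginary GMC]\label{t:main}
Let $*=loop,m$ or $disk$, let $D\subsetneq\C$ be simply connected, and let $\xi>0$ satisfy $\xi^2<2/\eta$. That is, $\xi^2<10$ for $*=loop,m$ and $\xi^2<2/\pi$ for $*=disk$.
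\begin{enumerate}[\rm(a)]
\item Suppose $\Delta_{\lambda,\beta}<1/2$. There are random generalized functions $V_{\lambda,\beta}$ and $W_\xi$ on $D$ such that $V_\delta(\varphi)\to V_{\lambda,\beta}(\varphi)$ and $W_\delta(\varphi)\to W_\xi(\varphi)$ in $L^2(\mathbb P)$ as $\delta\to0$, for every $\varphi\in C_0^\infty(D)$.
\item If $\lambda\to\infty$, $\beta\to0$ and $\lambda\beta^2\to\xi^2$, then $V_{\lambda,\beta}\to W_\xi$ in the sense of finite dimensional distributions.
\item If $D$ is bounded with $C^1$ boundary and $\alpha>1$, then the convergence in {\rm(a)} holds in second mean in $\HH^{-\alpha}(D)$, and that in {\rm(b)} holds in distribution in $\HH^{-\alpha}(D)$ with its norm topology.
\item There is an imaginary GMC $M_\xi$ with parameter $\xi$ and kernel $K$ such that $dW_\xi/dM_\xi=e^{-\xi^2\Theta/2}$. Explicitly, for every $\varphi\in C_0^\infty(D)$,
\[
W_\xi(\varphi)=M_\xi\big(e^{-\xi^2\Theta/2}\varphi\big)\qquad\text{almost surely.}
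\]
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{p:cutoff} and Theorem~\ref{t:conv} prove the two convergences in $\HH^{-\alpha}(U)$ for a class of open sets $U\subset D$, called admissible. Every open set with compact closure in $D$ is admissible. Any finite family of test functions is supported in such a set and acts continuously on $\HH^{-\alpha}(U)$, which gives (a) and (b). Under the hypothesis of (c), $D$ itself is admissible. Part (d) is Proposition~\ref{p:gmc}.
\end{proof}

\begin{remark}\label{r:main}
\leavevmode
\begin{enumerate}
\item Theorem 1.1 of \cite{CGPR} is the case $\xi^2<1/\eta$, $\alpha>3/2$, with $D$ the unit disk when $*=disk$. Its authors ask whether convergence persists for $1/\eta\le\xi^2<2/\eta$. Theorem~\ref{t:main} shows that it does.
\item The $L^2$ theory ends at $\xi^2=2/\eta$. From that value on, \eqref{e:g}, \eqref{e:two}, \eqref{e:Elim} and Fatou's lemma give $\langle|W_\delta(\varphi)|^2\rangle\to\infty$ for every nonzero test function $\varphi\ge0$.
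\item In \cite{CGPR} the function $g$ in \eqref{e:g} is described as bounded. This has to be read locally: $g$ is determined by $K$, and Lemma~\ref{l:kernel} shows that $g(z,z)\to-\infty$ as $d_z\to0$. The same lemma shows that $g$ is continuous and that, for bounded $D$, it is integrable and bounded above, as in the setting of \cite{JSW}.
\end{enumerate}
\end{remark}

\subsection{Relations to the existing literature}

\noindent\emph{Loop soups.} The fields and the statement to be proved come from \cite{CGPR}. Maitra \cite{Maitra} has since treated real exponentials of the layering number, again by chaos expansion. High intensity limits of correlation functions are computed in \cite{FK,CFGK}, and central limit theorems for loop soups on graphs are proved in \cite{CLR}.

The construction of the field for fixed $(\lambda,\beta)$ by a Cauchy argument, including the dominating function in \eqref{e:dom}, is due to van de Brug, Camia and Lis \cite[Section 5]{BCL} for winding fields, and was adapted to layering fields in \cite{CGPR}. Formula \eqref{e:log}, the computation of two-point functions and the use of thinness to bound the function $\tau$ below are in \cite{CGK}. The continuity of $g$ was derived from thinness in \cite{CGPR}. We reprove all that we need of this. Our contribution is to notice that the Cauchy argument is uniform in the parameters, and that this uniformity is enough for the limit theorem.

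\medskip
\noindent\emph{Gaussian multiplicative chaos.} Imaginary GMC is studied in \cite{LRV,JSW}, and Proposition~\ref{p:gmc} is the second moment construction of \cite{JSW} in our setting. Interchanging two limits by a uniform approximation is a classical device \cite[Theorem 3.2]{Bil}. Webb \cite{Webb} used it, with a truncation and a variance bound, to prove convergence to GMC for random unitary matrices. A reduction to finitely many field values at a fixed scale also appears, for other random matrices, in \cite{CFG}.

\bigskip
\noindent\textbf{Notation.} Expectation is written $\langle\cdot\rangle$, the area of a set $S$ is $|S|$, and $f(\varphi)=\int f\varphi\,dz$. The norm of $\HH^{-\alpha}(U)$ is $\|\cdot\|_{-\alpha}$. Constants $C$ may depend on $\mu,D,U,\alpha$ and an upper bound $\kappa_0$ for $\kappa$, but not otherwise on $\lambda,\beta,\xi$, and never on the cutoffs.

\bigskip
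\noindent\textbf{Organization of the paper.} Section~\ref{s:prelim} contains the estimates on loop measures. Section~\ref{s:fields} constructs the fields and identifies the Gaussian one. Section~\ref{s:conv} proves convergence. The appendix contains a Sobolev inequality and two short computations.

\section{Preliminaries on loop measures}\label{s:prelim}

\subsection{Three measures on loops}\label{s:measures}

Each of the two measures $\mu^\circ$ is the image of
\begin{equation}\label{e:product}
dy\,\frac{dr}{r^3}\,\rho(d\ell)\qquad\text{under}\qquad(y,r,\ell)\mapsto\gamma=y+r\ell,
\qquad y\in\C,\ r>0,
\end{equation}
for a finite measure $\rho$ on loops. For $\mu^{disk}$, $\rho$ is the unit mass at the unit circle. For $\mu^{loop}$, $\rho$ is $1/\pi$ times the law of the planar Brownian bridge of duration one from $0$ to $0$, and $\gamma$ has duration $t_\gamma=r^2$. This is the usual measure $dy\,dt/(2\pi t^2)$ after the substitution $t=r^2$. In both cases $\mu^\circ$ is invariant under translations, rotations and dilations.

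Given a measurable mass function $0\le m\le\bar m<\infty$, put $R(\gamma)=\int_0^{t_\gamma}m^2(\gamma(t))\,dt$ and
\[
d\mu^m=e^{-R}\,d\mu^{loop},\qquad d\hat\mu=(1-e^{-R})\,d\mu^{loop}.
\]
For $*=loop,disk$ we set $\bar m=0$ and $\hat\mu=0$. In all cases $\mu+\hat\mu=\mu^\circ$.

We use two published facts about Brownian loops.
\begin{itemize}
\item[(F1)] The hull of the planar Brownian bridge of duration one has expected area $\pi/5$ (Garban and Trujillo Ferreras \cite{GT}).
\item[(F2)] For every bounded set $B$ and every $a>0$, the loops of diameter at least $a$ whose outer boundary $\partial\bar\gamma$ meets $B$ have finite $\mu^{loop}$-measure (\emph{thinness}; Nacu and Werner \cite[Lemmas 2 and 4]{NW}).
\end{itemize}

\subsection{One- and two-point estimates}

The first lemma concerns loops in the whole plane. It is proved in Appendix~\ref{a:proofs}.

\begin{lemma}\label{l:plane}
There is a finite nonincreasing function $\tau$ on $(0,\infty)$, tending to $0$ at infinity, such that for $z\ne w$ and $0<a\le b$,
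\begin{align}
\mu^\circ(z\in\bar\gamma,\ a\le\diam\gamma<b)&=\eta\log(b/a),\label{e:log}\\
\hat\mu(z\in\bar\gamma,\ \diam\gamma<b)&\le\bar m^2b^2,\label{e:mass}\\
\mu^\circ(z\in\bar\gamma,\ w\notin\bar\gamma,\ \diam\gamma\ge a)&=\tau\big(a/|z-w|\big).\label{e:tau}
\end{align}
\end{lemma}

For $z,w\in D$ and $\delta>0$, put
\[
\Theta_\delta(z)=K_\delta(z,z)+\eta\log\delta,\qquad d_{z,w}=\min(d_z,|z-w|).
\]

\begin{lemma}\label{l:domain}
Let $z\ne w$ be points of $D$ and let $\delta,\delta'>0$. Then
\begin{enumerate}[\rm(i)]
\item $K_\delta(z,z)\le\eta\log^+(d_z/\delta)+\tau(1)$ and $K(z,w)\le\eta\log^+(d_z/|z-w|)+\tau(1)$;
\item $\mu\big(A_\delta(z)\sd A_\delta(w)\big)\le2\tau(\delta/|z-w|)$;
\item $\Theta(z)$ is finite, and $0\le\Theta_\delta(z)-\Theta(z)\le\bar m^2\delta^2$ for $\delta\le d_z$;
\item $\mu\big(A_\delta(z)\setminus A_{\delta'}(w)\big)\ge\eta\log(d_{z,w}/\delta)-\bar m^2d_z^2$.
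\end{enumerate}
\end{lemma}

\begin{proof}
A loop and its hull have the same diameter. Hence a loop with $z\in\bar\gamma$ lies in $D$ if $\diam\gamma<d_z$, and has $w\notin\bar\gamma$ if $\diam\gamma<|z-w|$.

(i) As $D$ is simply connected, the hull of a loop in $D$ lies in $D$, and so misses a boundary point at distance $d_z$ from $z$. By \eqref{e:tau},
\begin{equation}\label{e:big}
\mu^\circ\big(A_{d_z}(z)\big)\le\tau(1).
\end{equation}
Adding the smaller loops by \eqref{e:log} gives the first bound. The second follows because $A_0(z)\cap A_0(w)\subset A_{|z-w|}(z)$.

(ii) Apply \eqref{e:tau} to $(z,w)$ and to $(w,z)$.

(iii) Finiteness follows from \eqref{e:mass} and \eqref{e:big}. For $\delta\le d_z$, \eqref{e:log} gives $\mu^\circ(A_\delta(z))=\eta\log(d_z/\delta)+\mu^\circ(A_{d_z}(z))$. Thus $\Theta_\delta(z)-\Theta(z)=\hat\mu(A_0(z)\setminus A_\delta(z))$, and \eqref{e:mass} applies.

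(iv) We may assume $\delta<d_{z,w}$. The set $A_\delta(z)\setminus A_{\delta'}(w)$ contains every loop with $z\in\bar\gamma$ and $\delta\le\diam\gamma<d_{z,w}$. Now use \eqref{e:log} and \eqref{e:mass}.
\end{proof}

The last lemma, also proved in Appendix~\ref{a:proofs}, serves only to check that $K$ has the form required of a GMC kernel.

\begin{lemma}\label{l:kernel}
The function $g(z,w)=K(z,w)-\eta\log^+(1/|z-w|)$ extends continuously to $D\times D$, with $g(z,z)=\Theta(z)-\tau(1)\le\eta\log d_z$. Moreover
\[
-\eta\log^+(1/|z-w|)\le g(z,w)\le\eta\log^+d_z+\tau(1).
\]
\end{lemma}

\section{Layering fields}\label{s:fields}

\subsection{A common two-point function}

By Lemma~\ref{l:domain}(i) and (ii), $N_\delta$ and $G_\delta$ are well defined and continuous in mean square. We fix jointly measurable versions. For real $t_1,\dots,t_n$ and $h=\sum_kt_k\mathbf 1_{A_{\delta_k}(z_k)}$, the Poisson and Gaussian characteristic functions are
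\begin{equation}\label{e:char}
\begin{split}
\Big\langle\exp\Big(i\beta\sum_kt_kN_{\delta_k}(z_k)\Big)\Big\rangle
&=\exp\Big(-\lambda\int\big(1-\cos(\beta h)\big)\,d\mu\Big),\\
\Big\langle\exp\Big(i\xi\sum_kt_kG_{\delta_k}(z_k)\Big)\Big\rangle
&=\exp\Big(-\frac{\xi^2}2\int h^2\,d\mu\Big).
\end{split}
\end{equation}

By a \emph{layering model of strength $\kappa$} we mean either the family $F_\delta=V_\delta$, with $\kappa=\lambda(1-\cos\beta)$, or the family $F_\delta=W_\delta$, with $\kappa=\xi^2/2$. In both cases $2\Delta=\eta\kappa$. If $h$ takes values in $\{-1,0,1\}$, then both right-hand sides in \eqref{e:char} equal $e^{-\kappa\mu(h\ne0)}$. Taking $h=\mathbf 1_{A_\delta(z)}-\mathbf 1_{A_{\delta'}(w)}$, we find that in every layering model
\begin{equation}\label{e:two}
\big\langle F_\delta(z)\overline{F_{\delta'}(w)}\big\rangle=e^{-\kappa E_{\delta,\delta'}(z,w)},
\end{equation}
where
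\begin{equation}\label{e:E}
\begin{split}
E_{\delta,\delta'}(z,w)&=\eta\log(\delta\delta')+\mu\big(A_\delta(z)\sd A_{\delta'}(w)\big)\\
&=\Theta_\delta(z)+\Theta_{\delta'}(w)-2K_{\delta\vee\delta'}(z,w).
\end{split}
\end{equation}
The function $E_{\delta,\delta'}$ does not involve $\lambda$, $\beta$ or $\xi$.

\subsection{Uniform removal of the cutoff}

Call a nonempty bounded open set $U\subset D$ \emph{admissible} if $\int_Ud_z^{-s}\,dz<\infty$ for every $s\in(0,1)$. This holds if $\overline U\subset D$. It also holds for $U=D$ if $D$ is bounded with $C^1$ boundary, since then $\partial D$ has finite length and $|\{z\in D:d_z<t\}|=O(t)$.

\begin{proposition}\label{p:cutoff}
Let $U$ be admissible, $\alpha>1$ and $0<\kappa_0<1/\eta$. There is a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, such that every layering model of strength $\kappa\le\kappa_0$ has a limit $F$ in $\HH^{-\alpha}(U)$ satisfying
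\[
\big\langle\|F_\delta-F\|_{-\alpha}^2\big\rangle\le\omega(\delta).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:sobolev} and \eqref{e:two}, $\langle\|F_\delta-F_{\delta'}\|_{-\alpha}^2\rangle\le C\,I(\delta,\delta')$, where
\[
I(\delta,\delta')=\iint_{U\times U}\sup_{0\le\kappa\le\kappa_0}
\big|e^{-\kappa E_{\delta,\delta}}-e^{-\kappa E_{\delta,\delta'}}-e^{-\kappa E_{\delta',\delta}}+e^{-\kappa E_{\delta',\delta'}}\big|\,dz\,dw
\]
is the same for all the models. We claim that $I(\delta,\delta')\to0$ as $\delta,\delta'\to0$.

For $z\ne w$, the second line of \eqref{e:E} and Lemma~\ref{l:domain}(i) and (iii) give
\begin{equation}\label{e:Elim}
E_{\delta,\delta'}(z,w)\longrightarrow\Theta(z)+\Theta(w)-2K(z,w)\in\R.
\end{equation}
So the integrand tends to zero. The first line of \eqref{e:E} and Lemma~\ref{l:domain}(iv) give $E_{\delta,\delta'}(z,w)\ge\eta\log(d_{z,w}d_{w,z})-C$ on $U\times U$. Hence, with $s=\eta\kappa_0<1$,
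\begin{equation}\label{e:dom}
e^{-\kappa E_{\delta,\delta'}}\le1+e^{-\kappa_0E_{\delta,\delta'}}\le1+C\,(d_{z,w}d_{w,z})^{-s}.
\end{equation}
This bound is integrable. Indeed,
\[
(d_{z,w}d_{w,z})^{-s}\le\big(d_z^{-s}+|z-w|^{-s}\big)\big(d_w^{-s}+|z-w|^{-s}\big),
\]
while $\int_Ud_z^{-s}\,dz<\infty$ and $\sup_z\int_U|z-w|^{-p}\,dw<\infty$ for $0<p<2$. Dominated convergence proves the claim.

Thus $F_\delta$ is Cauchy in $L^2(\mathbb P;\HH^{-\alpha}(U))$, and we may take $\omega(\delta)=C\limsup_{\delta'\to0}I(\delta,\delta')$.
\end{proof}

For $\varphi\in C_0^\infty(U)$, the variable $F(\varphi)$ is the $L^2(\mathbb P)$ limit of $F_\delta(\varphi)$. So the limits obtained along an exhaustion of $D$ by admissible sets are consistent, and define a random generalized function on $D$. We denote it by $V_{\lambda,\beta}$ in the Poisson case and by $W_\xi$ in the Gaussian case.

\subsection{The Gaussian layering field as a tilted chaos}

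\begin{proposition}\label{p:gmc}
Let $\xi^2<2/\eta$ and $M_\delta=\exp(i\xi G_\delta+\frac{\xi^2}2\langle G_\delta^2\rangle)$. For every bounded open $U\subset D$ and $\alpha>1$, the fields $G_\delta$ and $M_\delta$ converge in second mean in $\HH^{-\alpha}(U)$. The limit of $G_\delta$ is a Gaussian field with kernel $K$. The limit $M_\xi$ of $M_\delta$ is an imaginary GMC with parameter $\xi$ and kernel $K$, and $W_\xi(\varphi)=M_\xi(e^{-\xi^2\Theta/2}\varphi)$ almost surely for every $\varphi\in C_0^\infty(D)$.
\end{proposition}

\begin{proof}
Since $\langle G_\delta(z)^2\rangle=K_\delta(z,z)$, we have
\begin{equation}\label{e:tilt}
W_\delta=e^{-\xi^2\Theta_\delta/2}M_\delta.
\end{equation}
The definition of $G$, together with \eqref{e:two} and \eqref{e:E}, gives
\[
\langle G_\delta(z)G_{\delta'}(w)\rangle=K_{\delta\vee\delta'}(z,w),\qquad
\big\langle M_\delta(z)\overline{M_{\delta'}(w)}\big\rangle=e^{\xi^2K_{\delta\vee\delta'}(z,w)}.
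\]
Now $0\le K_\delta\uparrow K$ as $\delta\downarrow0$. By Lemma~\ref{l:domain}(i), $e^{\xi^2K}\le C(1+|z-w|^{-\eta\xi^2})$, which is integrable on $U\times U$. So both two-point functions converge in $L^1(U\times U)$, and Lemma~\ref{l:sobolev} shows that $G_\delta$ and $M_\delta$ are Cauchy. The limit of $G_\delta$ is centered Gaussian with kernel $K$, which has the form \eqref{e:g} by Lemma~\ref{l:kernel}. Hence $M_\xi$ is an imaginary GMC.

The same $L^1$ convergence shows that, for continuous $\psi$ with compact support in $U$, the variables $M_\delta(\psi)$ converge in $L^2(\mathbb P)$ and satisfy $\langle|M_\delta(\psi)|^2\rangle\le C\|\psi\|_\infty^2$. Their limit is the continuous extension of $M_\xi$ to such $\psi$. By Lemma~\ref{l:domain}(ii) and (iii), the functions $\Theta_\delta$ are continuous and converge to $\Theta$ uniformly on compact sets. We may therefore test \eqref{e:tilt} against $\varphi$ and let $\delta\to0$.
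\end{proof}

\section{Convergence of the Poisson layering fields}\label{s:conv}

\begin{theorem}\label{t:conv}
Let $U$ be admissible, $\alpha>1$ and $\xi^2<2/\eta$. If $\lambda\to\infty$, $\beta\to0$ and $\lambda\beta^2\to\xi^2$, then $V_{\lambda,\beta}\to W_\xi$ in distribution in $\HH^{-\alpha}(U)$.
\end{theorem}

\begin{proof}
Fix $\kappa_0\in(\xi^2/2,1/\eta)$. Since $\lambda(1-\cos\beta)\to\xi^2/2$, we may assume that all the models have strength at most $\kappa_0$. Let $\theta>0$.

\emph{Approximation by step functions.} Choose $\delta\in(0,1)$ with $\omega(\delta)\le\theta^2$. Partition $U$ into finitely many nonempty Borel sets $U_1,\dots,U_n$ of diameter at most $\varepsilon$, pick $z_k\in U_k$, and set
\[
\widetilde F=\sum_{k=1}^nF_\delta(z_k)\mathbf 1_{U_k}.
\]
For $z\in U_k$, \eqref{e:two} and Lemma~\ref{l:domain}(ii) give
\[
\big\langle|F_\delta(z)-F_\delta(z_k)|^2\big\rangle
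=2\delta^{-2\eta\kappa}\big(1-e^{-\kappa\mu(A_\delta(z)\sd A_\delta(z_k))}\big)
\le4\kappa_0\,\delta^{-2}\,\tau(\delta/\varepsilon).
\]
Since $\|\cdot\|_{-\alpha}\le C\|\cdot\|_{L^2(U)}$ and $\tau$ vanishes at infinity, we can fix $\varepsilon$, the same for all the models, so that $\langle\|F_\delta-\widetilde F\|_{-\alpha}^2\rangle\le\theta^2$. By Proposition~\ref{p:cutoff},
\begin{equation}\label{e:approx}
\big\langle\|V_{\lambda,\beta}-\widetilde V\|_{-\alpha}^2\big\rangle^{1/2}\le2\theta,\qquad
\big\langle\|W_\xi-\widetilde W\|_{-\alpha}^2\big\rangle^{1/2}\le2\theta.
\end{equation}

\emph{The central limit theorem.} The function $h=\sum_kt_k\mathbf 1_{A_\delta(z_k)}$ takes finitely many values and vanishes outside a set of finite measure. Hence $\lambda\int(1-\cos(\beta h))\,d\mu\to\frac{\xi^2}2\int h^2\,d\mu$. By \eqref{e:char} and L\'evy's continuity theorem, the vector $(\beta N_\delta(z_k))_{k\le n}$ converges in distribution to $(\xi G_\delta(z_k))_{k\le n}$. The map
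\[
(\kappa,x)\longmapsto\delta^{-\eta\kappa}\sum_ke^{ix_k}\mathbf 1_{U_k}
\]
is continuous from $\R\times\R^n$ to $\HH^{-\alpha}(U)$, so $\widetilde V\to\widetilde W$ in distribution.

Together with \eqref{e:approx}, this gives
\[
\limsup\big|\langle\Psi(V_{\lambda,\beta})\rangle-\langle\Psi(W_\xi)\rangle\big|\le4\theta
\]
for every bounded $1$-Lipschitz function $\Psi:\HH^{-\alpha}(U)\to\R$. As $\theta$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item The step functions $\widetilde V$ are uniformly bounded, so they converge to $\widetilde W$ in the quadratic Wasserstein distance. By \eqref{e:approx} and the triangle inequality, $V_{\lambda,\beta}$ converges to $W_\xi$ in that distance too. Thus the fields can be coupled so that $\langle\|V_{\lambda,\beta}-W_\xi\|_{-\alpha}^2\rangle\to0$.
\item A mass function transported from the unit disk by a conformal map, as in \cite{CGPR}, may be only locally bounded on $D$. Parts (a), (b) and (d) of Theorem~\ref{t:main} still hold. Given $U$ with compact closure in $D$, fix $0<r_0<\dist(U,\partial D)$, and let $\bar m$ bound $m$ on the $r_0$-neighborhood of $U$. Then \eqref{e:mass} holds for $z\in U$ and $b\le r_0$. Lemma~\ref{l:domain}(iii) and (iv) hold on $U$ with $r_0$ in place of $d_z$, also in the definition of $d_{z,w}$, and the rest of the argument is unchanged.
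\end{enumerate}
\end{remark}

\appendix
\section{Appendix}

\subsection{A Sobolev inequality}

Let $U$ be a bounded open set. Let $(u_j)$ be a real orthonormal basis of $L^2(U)$ made of eigenfunctions of the Dirichlet Laplacian $-\nabla^2$, with eigenvalues $0<\Lambda_1\le\Lambda_2\le\cdots$. The space $\HH^{-\alpha}(U)$ is the completion of $L^2(U)$ for the norm
\[
\|f\|_{-\alpha}^2=\sum_j\Lambda_j^{-\alpha}|f(u_j)|^2.
\]
For $\varphi\in C_0^\infty(U)$ the norm $\|\varphi\|_\alpha$, defined with $\Lambda_j^{\alpha}$, is finite, because $(-\nabla^2)^k\varphi\in L^2(U)$ for every $k$. So $|f(\varphi)|\le\|f\|_{-\alpha}\|\varphi\|_\alpha$. In particular $\HH^{-\alpha}(U)$ maps contractively into the dual of $(C_0^\infty(U),\|\cdot\|_\alpha)$, and our results also hold if that dual is taken as the definition.

\begin{lemma}\label{l:sobolev}
Let $\alpha>1$. Every jointly measurable random function $f$ with $\int_U\langle|f|^2\rangle\,dz<\infty$ satisfies
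\[
\big\langle\|f\|_{-\alpha}^2\big\rangle\le C\iint_{U\times U}\big|\big\langle f(z)\overline{f(w)}\big\rangle\big|\,dz\,dw.
\]
\end{lemma}

\begin{proof}
The Dirichlet heat kernel of $U$ is at most the heat kernel of the plane, so $\sum_je^{-\Lambda_jt}u_j(z)^2\le1/(4\pi t)$. Multiply by $t^{\alpha-1}e^{-t}/\Gamma(\alpha)$ and integrate over $t>0$ to get
\[
\sum_j(1+\Lambda_j)^{-\alpha}u_j(z)^2\le\frac1{4\pi(\alpha-1)}.
\]
Since $\Lambda_j\ge\Lambda_1>0$, the Cauchy--Schwarz inequality yields $\sum_j\Lambda_j^{-\alpha}|u_j(z)u_j(w)|\le C$. Now insert this in
\[
\big\langle\|f\|_{-\alpha}^2\big\rangle=\sum_j\Lambda_j^{-\alpha}\iint_{U\times U}\big\langle f(z)\overline{f(w)}\big\rangle\,u_j(z)u_j(w)\,dz\,dw.\qedhere
\]
\end{proof}

\subsection{Proofs from Section \ref{s:prelim}}\label{a:proofs}

\begin{proof}[Proof of Lemma \ref{l:plane}]
In \eqref{e:product}, the set of $y$ with $z\in y+r\bar\ell$ has area $r^2|\bar\ell|$. So the left-hand side of \eqref{e:log} equals
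\[
\int\rho(d\ell)\,|\bar\ell|\int_{a/\diam\ell}^{b/\diam\ell}\frac{dr}r=\log(b/a)\int|\bar\ell|\,\rho(d\ell).
\]
The last integral is $\pi$ for disks, and $1/5$ for Brownian loops by (F1).

For \eqref{e:mass} we may assume $*=m$. Then $1-e^{-R}\le\bar m^2r^2$, the measure $\rho$ has total mass $1/\pi$, and $|\bar\ell|\le\pi(\diam\ell)^2$. So the left-hand side is at most
\[
\bar m^2\int\rho(d\ell)\,|\bar\ell|\int_0^{b/\diam\ell}r\,dr\le\frac{\bar m^2b^2}2.
\]

Finally, put $\tau(t)=\mu^\circ(0\in\bar\gamma,\ 1\notin\bar\gamma,\ \diam\gamma\ge t)$. Then \eqref{e:tau} follows from the invariances of $\mu^\circ$. The outer boundary of a loop counted by $\tau$ meets the segment $[0,1]$, so $\tau$ is finite for Brownian loops by (F2). For disks of radius $r$, the centers $y$ with $|y|\le r<|y-1|$ form a set of area at most $2r$, so $\tau(t)\le\int_{t/2}^\infty2r^{-2}\,dr<\infty$. In both cases $\tau(t)\downarrow0$ as $t\to\infty$, by continuity of the measure from above.
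\end{proof}

\begin{proof}[Proof of Lemma \ref{l:kernel}]
By Lemma~\ref{l:domain}(ii), $K_\delta$ is continuous on $D\times D$ for each $\delta>0$. Since $K(z,w)=K_\delta(z,w)$ when $|z-w|\ge\delta$, the function $g$ is continuous off the diagonal.

Fix $z_0\in D$ and $0<\delta<d_{z_0}$. Let $z\ne w$ be so close to $z_0$ that $d_z>\delta$ and $r=|z-w|<\min(\delta,1)$. Then $K(z,w)-K_\delta(z,w)$ is the $\mu$-measure of all planar loops with $z,w\in\bar\gamma$ and $r\le\diam\gamma<\delta$. By \eqref{e:log} and \eqref{e:tau}, the $\mu^\circ$-measure of this set is $\eta\log(\delta/r)-\tau(1)+\tau(\delta/r)$. By \eqref{e:mass}, its $\hat\mu$-measure is at most $\bar m^2\delta^2$. Therefore
\[
\Big|g(z,w)-\big(K_\delta(z,w)+\eta\log\delta-\tau(1)+\tau(\delta/r)\big)\Big|\le\bar m^2\delta^2.
\]
As $z,w\to z_0$, the expression in parentheses tends to $\Theta_\delta(z_0)-\tau(1)$. Letting $\delta\to0$ afterwards shows that $g(z,w)\to\Theta(z_0)-\tau(1)$. Since $\Theta$ is a locally uniform limit of the continuous functions $\Theta_\delta$, the extension of $g$ is continuous.

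The bound on $g(z,z)$ follows from \eqref{e:Theta} and \eqref{e:big}. The remaining bounds follow from $K\ge0$ and Lemma~\ref{l:domain}(i).
\end{proof}

\end{document}
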